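\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hh}{\mathcal H}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Dd}{\mathcal D}
\newcommand{\spex}{\operatorname{spex}}

\renewenvironment{abstract}
  {\par\noindent\textbf{\abstractname.}\ \ignorespaces}
  {\par\medskip}

\title{\bfseries\Large A short proof of the spectral extremal theorem\\ for long Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$, $k\ge2r+1$ and $s=\lfloor(k-1)/2\rfloor$. Feng, Lu and Wu
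recently found, for large $n$, the unique $n$-vertex $r$-uniform hypergraph
of largest spectral radius among those whose Berge cycles are all shorter
than $k$. Its edges are the $r$-sets with at least $r-1$ vertices in a fixed
$s$-set and, for even $k$, the $r$-sets whose part outside this $s$-set is one
fixed pair. We give a short proof of their theorem. It needs no Tur\'an-type
edge bound, no matching theorem and no Perron--Frobenius theory, and its only
stability statement concerns a polynomial in $s+1$ variables. The one
combinatorial result we quote is Dirac's theorem on Hamilton cycles.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords.}} Berge cycle; Spectral radius; Uniform hypergraph; Degeneracy}

\smallskip
\noindent{\small\textbf{\textit{AMS subject classifications.}} 05C50, 05C65, 05D05}

\section{Introduction}

An \emph{$r$-graph} $\Hh$ consists of a finite vertex set $V(\Hh)$ and a
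family of $r$-subsets of it, called edges; we use the symbol $\Hh$ for this
family as well. A \emph{Berge path of length $\ell\ge0$} is a sequence
$v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ of distinct vertices, its \emph{base
vertices}, and distinct edges such that $v_{i-1},v_i\in e_i$ for every $i$.
If $\ell\ge1$, one further edge containing both ends turns it into a
\emph{Berge cycle of length $\ell+1$}. An $r$-graph is
\emph{Berge-$C_{\ge k}$-free} when all its Berge cycles are shorter than $k$.

Forbidding long cycles leaves room for only linearly many edges. For graphs
this is due to Erd\H{o}s and Gallai \cite{EG}. For $r\ge3$ and $k\ge r+3$,
F\"uredi, Kostochka and Luo \cite{FKL} obtained the bound
$\frac{n-1}{k-2}\binom{k-1}{r}$, which is attained for infinitely many $n$.

The spectral version of the problem uses the adjacency tensor of Cooper and
Dutle \cite{CD}. Given a nonnegative vector $x$ indexed by the vertices,
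define the \emph{weight} of a set $A$ and of a family $\Ff$ of sets by
\[
x_A:=\prod_{v\in A}x_v,\qquad w(\Ff):=\sum_{A\in\Ff}x_A .
\]
Call $x$ a \emph{unit vector} if it is nonnegative and $\sum_v x_v^r=1$. The
spectral radius of the adjacency tensor is
\begin{equation}\label{eq:rho}
\rho(\Hh)=r\max\{w(\Hh): x\text{ is a unit vector}\},
\end{equation}
and we take this formula as the definition. General methods for maximizing
$\rho$ were developed by Keevash, Lenz and Mubayi \cite{KLM} and by Nikiforov
\cite{Nik}.

Let $\spex_r(n,k)$ be the largest value of $\rho$ on Berge-$C_{\ge k}$-free
$r$-graphs with $n$ vertices. From now on $r\ge3$ and $k\ge2r+1$ are fixed, and
\[
q:=r-1,\qquad s:=\left\lfloor\frac{k-1}{2}\right\rfloor,\qquad
L_{r,s}:=\binom sq\left(\frac qs\right)^{q/r}.
\]
Thus $s\ge r$ and $k\in\{2s+1,2s+2\}$.

There is one construction for each parity. Among $n\ge s+2$ vertices, fix an
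$s$-set $S$, the \emph{core}, and a \emph{special pair} $\{u,v\}$ disjoint
from $S$. The edges of $\Ss_{n,s}^{(r)}$ are the $r$-sets $e$ with
$|e\setminus S|\le1$. Adding the $r$-sets $e$ with $e\setminus S=\{u,v\}$
gives $\Ss_{n,s}^{(r),+}$. Put
\[
\Tt_n:=\begin{cases}\Ss_{n,s}^{(r)},&k=2s+1,\\[1mm]
\Ss_{n,s}^{(r),+},&k=2s+2.\end{cases}
\]
The purpose of this note is to reprove the following result.

\begin{theorem}[Feng, Lu and Wu \cite{FLW}]\label{thm:main}
For $r\ge3$ and $k\ge2r+1$ there is $n_0=n_0(r,k)$ with the following
property. If $\Hh$ is a Berge-$C_{\ge k}$-free $r$-graph on $n\ge n_0$
vertices, then $\rho(\Hh)\le\rho(\Tt_n)$, and equality holds exactly when
$\Hh\cong\Tt_n$.
\end{theorem}

\begin{corollary}\label{cor:asymptotic}
As $n\to\infty$, we have $\spex_r(n,k)=L_{r,s}\,n^{q/r}+O(1)$.
\end{corollary}

The corresponding theorem for graphs is due to Gao and Hou \cite{GH}, and for
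large $n$ it also follows from a general theorem of Byrne, Desai and Tait
\cite{BDT}. Wang, Sun and Bu \cite{WSB} proved a version for clique tensors.
The proof of Theorem~\ref{thm:main} in \cite{FLW} combines the edge bound of
\cite{FKL} with Hall's theorem, finds the asymptotics of $\spex_r(n,k)$, and
then proves a four-part stability theorem. Finally it compares an extremal
connected component with the construction at its Perron vector.

Three changes shorten this route. First, a longest-path argument orders the
vertices so that each has boundedly many later neighbors. This one ordering
replaces the edge bound and both uses of Hall's theorem. Second, instead of
taking the $s$ largest coordinates as the core and proving that almost all
vertices are fully joined to it, we read the core off the heaviest
\emph{frequently occurring} link. That link has many fully joined vertices by
its definition, and only $s+2$ of them are needed. The stability theorem then
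reduces to the equality case of the AM--GM inequality. Third, a single lemma
builds every long cycle in the proof.

Several ideas are borrowed. The split into large and small coordinates, the
counting of links, the use of Dirac's theorem in Lemma~\ref{lem:cycle}, the
configurations excluded in Lemma~\ref{lem:good}, and the comparison of surplus
edges with missing edges all come from \cite{FLW}. Charging an edge to its
first vertex in a degeneracy ordering is also used by Liu and O \cite{LO} for
hypergraphs with minor-free shadows, as is comparing two hypergraphs at a
vector that may have zero coordinates. Lemma~\ref{lem:order} adapts the
classical longest-path argument of Dirac \cite{Dirac}; a related minimum
degree condition for long Berge cycles appears in \cite{BGHS}. Of the results
mentioned here, only Dirac's theorem is used without proof.

\section{Preliminaries}

Two distinct vertices are \emph{neighbors} if some edge contains both. We
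begin with the vertex ordering.

\begin{lemma}\label{lem:order}
The vertices of a Berge-$C_{\ge k}$-free $r$-graph can be ordered so that
each of them has at most $rk$ later neighbors.
\end{lemma}

\begin{proof}
It suffices to find, in every nonempty vertex set $U$, a vertex with at most
$rk$ neighbors in $U$; such vertices can then be removed one at a time. Let
$v_0,e_1,\ldots,e_m,v_m$ be a longest Berge path with all base vertices in
$U$. Let $u\in U$ be a neighbor of $v_0$, and let $e$ be an edge containing
$u$ and $v_0$.

If $e=e_i$, then either $i=1$, or $e$ closes the subpath from $v_0$ to
$v_{i-1}$ into a Berge cycle of length $i$. In both cases $i<k$. If $e$ is
not an edge of the path, then maximality gives $u=v_j\in e_j$ for some
$j\ge1$, and $e$ closes a Berge cycle of length $j+1$, so $j<k$. Hence every
neighbor of $v_0$ in $U$ lies in one of the first $k-1$ edges of the path.
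\end{proof}

Let $\Ll$ be a family of $q$-sets of vertices of $\Hh$. A vertex
$y\notin\bigcup\Ll$ is an \emph{apex} of $\Ll$ if $F\cup\{y\}\in\Hh$ for all
$F\in\Ll$. The next lemma uses Dirac's theorem \cite{Dirac}: a graph on
$t\ge3$ vertices with minimum degree at least $t/2$ has a Hamilton cycle.

\begin{lemma}\label{lem:cycle}
Let $\Ll$ be a family of $q$-sets whose union $A$ has $t\ge r$ vertices. Let
$P_1,\ldots,P_t$ be Berge paths in $\Hh$ of total length $\ell$, no two of
which share a base vertex or an edge; paths of length $0$ are allowed. If
their base vertices avoid $A$ and their ends are apexes of $\Ll$, then $\Hh$
has a Berge cycle of length $2t+\ell$.
\end{lemma}

\begin{proof}
Join two vertices $a,b\in A$ if there are distinct $F,F'\in\Ll$ with $a\in F$
and $b\in F'$. A vertex lying in two members of $\Ll$ is joined to all other
vertices. Suppose that $a$ lies in just one member $F$. As $t>q$, there is
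another member $F'$, and $a$ is joined to every vertex of $A$ outside
$F\setminus F'$. The disjoint sets $F\setminus F'$ and $F'\setminus F$ have
equal size, so there are at least $t/2$ such vertices. Dirac's theorem
therefore gives a cyclic order $a_1,\ldots,a_t$ of $A$ and, for each $i$
modulo $t$, distinct $F_i,F_i'\in\Ll$ with $a_i\in F_i$ and $a_{i+1}\in F_i'$.

Let $y_i$ and $y_i'$ be the ends of $P_i$. Go from $a_i$ to $a_{i+1}$ along
$F_i\cup\{y_i\}$, then $P_i$, then $F_i'\cup\{y_i'\}$. The $2t$ connecting
edges are distinct from one another. Each has exactly one vertex outside $A$,
whereas each edge of a path $P_i$ has at least two. So no edge is repeated,
and we obtain the required cycle.
\end{proof}

Define constants
\[
\alpha:=\Bigl(\frac{q}{rs}\Bigr)^{1/r},\qquad
\beta:=\Bigl(\frac1r\Bigr)^{1/r},\qquad
\lambda:=\binom sq\alpha^q\beta=\frac{L_{r,s}}{r},\qquad
K:=\binom{rk+q+s}{q},
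\]
and note that $s\alpha^r+\beta^r=1$.

\begin{lemma}\label{lem:amgm}
Let $|S|=s$ and $\Ll\subseteq\binom Sq$. Let $z$ and $x_i$ $(i\in S)$ be
nonnegative numbers with $N:=z^r+\sum_{i\in S}x_i^r\le1$. Then
$z\,w(\Ll)\le\lambda$. Moreover, for every $\eta>0$ there is
$\delta=\delta(r,s,\eta)>0$ such that $z\,w(\Ll)\ge\lambda-\delta$ implies
\begin{equation}\label{eq:near}
\Ll=\binom Sq,\qquad \min_{i\in S}x_i\ge\frac\alpha2,\qquad 1-N\le\eta^r.
\end{equation}
\end{lemma}

\begin{proof}
For each $F\in\binom Sq$, the AM--GM inequality gives
\[
\frac{z\,x_F}{\beta\alpha^q}
\le\frac1r\Bigl(\frac{z^r}{\beta^r}+\sum_{i\in F}\frac{x_i^r}{\alpha^r}\Bigr)
=z^r+\frac sq\sum_{i\in F}x_i^r .
\]
Every $i\in S$ lies in a fraction $q/s$ of the sets $F$, so summing over all
$F$ gives $z\,w(\Ll)\le\lambda N\le\lambda$. If $z\,w(\Ll)=\lambda$, then
$N=1$ and $x_i/\alpha=z/\beta$ for all $i$. This forces $z=\beta$ and
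$x_i=\alpha$ for all $i$, and then $\Ll=\binom Sq$. Thus the continuous
function $z\,w(\Ll)$ has a unique maximizer on the compact set of admissible
triples $(\Ll,z,x)$, where $\Ll$ ranges over a finite discrete set. The
conditions \eqref{eq:near} hold in a neighborhood of this maximizer, and the
existence of $\delta$ follows.
\end{proof}

\section{Asymptotics and the core of an optimal vector}

We first check the construction and estimate its spectral radius.

\begin{lemma}\label{lem:construction}
The $r$-graph $\Tt_n$ is Berge-$C_{\ge k}$-free, and
\[
\lambda(n-s)^{q/r}\le\frac{\rho(\Tt_n)}{r}\le\lambda n^{q/r}+O(1).
\]
\end{lemma}

\begin{proof}
On a Berge cycle of length at least $3$, every base vertex outside $S$ is
followed by a base vertex in $S$. There is at most one exception, at the
special pair, and only when $k$ is even. So the length is at most $2s$ for
odd $k$ and at most $2s+1$ for even $k$.

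For any unit vector, the edges with exactly one vertex outside $S$ have total
weight $w\bigl(\binom Sq\bigr)\sum_{y\notin S}x_y$. This equals
$\lambda(n-s)^{q/r}$ when $x$ is $\alpha$ on $S$ and $\beta(n-s)^{-1/r}$
elsewhere. It never exceeds $\lambda n^{q/r}$, by H\"older's inequality and
Lemma~\ref{lem:amgm} with $z^r=\sum_{y\notin S}x_y^r$. There are only $O(1)$
other edges, each of weight at most $1$.
\end{proof}

We now show that any competitor of $\Tt_n$ has a core. Given an $s$-set $S$,
call the apexes of $\binom Sq$ \emph{good} vertices.

\begin{theorem}\label{thm:core}
Let $\eta>0$, and let $n$ be sufficiently large in terms of $r$, $k$ and
$\eta$. Suppose that $\Hh$ is a Berge-$C_{\ge k}$-free $r$-graph on $n$
vertices and that $x$ is a unit vector with $w(\Hh)\ge\lambda(n-s)^{q/r}$.
Then there is an $s$-set $S$ such that
\begin{itemize}
\item[\rm(i)] $x_v\ge\alpha/2$ for $v\in S$, and $x_v\le\eta$ for $v\notin S$;
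\item[\rm(ii)] at least $s+2$ vertices are good.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:amgm}. Fix an integer $M\ge s+2$ so large
that $\varepsilon:=M^{-1/r}$ satisfies $\varepsilon\le\eta$ and
$K\varepsilon\le\delta/2$. Let $X$ consist of $M$ vertices with the largest
coordinates, and put $Y:=V(\Hh)\setminus X$. Then $x_y\le\varepsilon$ for
$y\in Y$. The \emph{link} of $y\in Y$ is
\[
\Ll_y:=\Bigl\{F\in\binom Xq:F\cup\{y\}\in\Hh\Bigr\}.
\]
Call $y$ \emph{frequent} if at least $M$ vertices of $Y$ have the link
$\Ll_y$. At most $C:=M+M2^{\binom Mq}$ vertices of $\Hh$ lie in $X$ or fail
to be frequent, so frequent vertices exist for large $n$. Among their links,
let $\Ll$ be one of maximum weight.

The family $\Ll$ has at least $M$ apexes in $Y$, and its union has $t\le M$
vertices. If $t\ge s+1$, then Lemma~\ref{lem:cycle}, applied to $t$ paths of
length $0$, gives a Berge cycle of length $2t\ge k$. Hence
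$\Ll\subseteq\binom Sq$ for some $s$-set $S\subseteq X$.

Order the vertices as in Lemma~\ref{lem:order} and charge each edge to its
first vertex. Each vertex is charged at most $\binom{rk}{q}\le K$ edges. An
edge charged to a frequent vertex $y$ either equals $F\cup\{y\}$ with
$F\in\Ll_y$, or contains a second vertex of $Y$ and so has weight at most
$\varepsilon x_y$. At most $KC$ edges are charged to other vertices. With
$z:=(\sum_{y\in Y}x_y^r)^{1/r}\le1$, H\"older's inequality now gives
\[
\lambda(n-s)^{q/r}\le w(\Hh)
\le\bigl(w(\Ll)+K\varepsilon\bigr)\sum_{y\in Y}x_y+KC
\le\Bigl(z\,w(\Ll)+\frac\delta2\Bigr)n^{q/r}+KC .
\]
For large $n$ it follows that $z\,w(\Ll)\ge\lambda-\delta$, so
\eqref{eq:near} holds, where
\[
1-N=1-z^r-\sum_{v\in S}x_v^r=\sum_{v\in X\setminus S}x_v^r .
\]
Thus $x_v\ge\alpha/2$ on $S$ and $x_v\le\eta$ on $X\setminus S$, while
$x_v\le\varepsilon\le\eta$ on $Y$. This is (i). Since $\Ll=\binom Sq$ has at
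least $M$ apexes, (ii) holds as well.
\end{proof}

\section{Proof of the exact theorem}

The good vertices restrict the edges that have several vertices outside the
core.

\begin{lemma}\label{lem:good}
Let $\Hh$ be Berge-$C_{\ge k}$-free, and let $S$ be an $s$-set whose set $G$
of good vertices has size at least $s+2$. Put
$\Dd:=\{e\in\Hh:|e\cap G|\ge2\}$.
\begin{itemize}
\item[\rm(i)] If $k$ is odd, then $\Dd=\varnothing$.
\item[\rm(ii)] Every vertex outside $S$ has at most $q$ good neighbors.
\item[\rm(iii)] If $|\Dd|\ge2$, then all members of $\Dd$ meet $G$ in the
same two vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Call a Berge path \emph{good} if its base vertices avoid $S$ and its ends are
good. Consider the following three configurations:
\begin{itemize}
\item[(a)] a good path of length $1$;
\item[(b)] a good path of length $2$;
\item[(c)] two good paths of length $1$ with no common base vertex or edge.
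\end{itemize}
As $|G|\ge s+2$, each configuration can be completed to $s$ paths by using
further good vertices as paths of length $0$. Lemma~\ref{lem:cycle} with
$\Ll=\binom Sq$ then gives a Berge cycle of length $2s+1$ in case (a), and of
length $2s+2$ in cases (b) and (c). So (b) and (c) never occur, and (a) does
not occur for odd $k$. This proves (i).

Suppose that $v\notin S$ has more than $q$ good neighbors. Take an edge $e$
containing $v$ and a good neighbor $g$. Some good neighbor $h$ lies outside
$e$, and an edge $f$ containing $v$ and $h$ gives the path $g,e,v,f,h$ of
type (b). This proves (ii).

Finally, let $e,f\in\Dd$ be distinct. Two different pairs $P\subseteq e\cap G$
and $Q\subseteq f\cap G$ would give (b) if they intersect and (c) otherwise.
Hence $e\cap G$ and $f\cap G$ are the same pair, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and let $\Hh$ be an $n$-vertex Berge-$C_{\ge k}$-free
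$r$-graph with $\rho(\Hh)=\spex_r(n,k)$. It suffices to show that
$\Hh\cong\Tt_n$. Choose a unit vector $x$ attaining the maximum in
\eqref{eq:rho}, and put
\[
c:=(\alpha/2)^q,\qquad \eta:=\frac{c}{2K}.
\]
Lemma~\ref{lem:construction} gives $w(\Hh)\ge\lambda(n-s)^{q/r}$, so
Theorem~\ref{thm:core} supplies a set $S$. Every subset of $S$ with at most
$q$ elements has weight at least $c$. Define $G$ and $\Dd$ as in
Lemma~\ref{lem:good}, and put $B:=V(\Hh)\setminus(S\cup G)$. For each
$b\in B$, fix $F_b\in\binom Sq$ with $F_b\cup\{b\}\notin\Hh$.

Let $\Tt$ be a copy of $\Tt_n$ on $V(\Hh)$ with core $S$. For even $k$, its
special pair $\{u,v\}$ is taken to be two good vertices of a member of $\Dd$,
and is arbitrary if $\Dd=\varnothing$. We define a map
$\phi:\Hh\setminus\Tt\to\Tt\setminus\Hh$. Every $e\in\Hh\setminus\Tt$ has at
least two vertices outside $S$, and there are two cases.

\smallskip
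\emph{Case 1: $e$ meets $B$.} Let $b$ be the first vertex of $e\cap B$ in the
order of Lemma~\ref{lem:order}, and put $\phi(e):=F_b\cup\{b\}$. Then
$x_e\le\eta x_b$ and $x_{\phi(e)}\ge cx_b$. Every other vertex of $e$ is a
later neighbor of $b$, a good neighbor of $b$, or a vertex of $S$. By
Lemma~\ref{lem:good}(ii) there are at most $rk+q+s$ such vertices, so at most
$K$ edges $e$ give the same $b$.

\smallskip
\emph{Case 2: $e\subseteq S\cup G$.} Then $e\in\Dd$, so $k$ is even. If
$|\Dd|\ge2$, then Lemma~\ref{lem:good}(iii) gives $e\setminus S=\{u,v\}$,
contrary to $e\notin\Tt$. Hence $\Dd=\{e\}$, and $e$ contains $u$, $v$ and a
third vertex outside $S$. Let $\phi(e)$ be any edge of $\Tt$ containing $u$
and $v$. It is not in $\Hh$, since $\Dd=\{e\}$. Here $x_e\le\eta x_ux_v$ and
$x_{\phi(e)}\ge cx_ux_v$.

\smallskip
In both cases $x_e\le x_{\phi(e)}/(2K)$. The two cases have different images,
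so every fiber of $\phi$ has size at most $K$. Therefore
$w(\Hh\setminus\Tt)\le\frac12w(\Tt\setminus\Hh)$. Since $\Hh$ is extremal and
$\Tt$ is Berge-$C_{\ge k}$-free, we get
\[
\frac{\rho(\Tt)}r\ \ge\ w(\Tt)\ \ge\ w(\Hh)+\frac12\,w(\Tt\setminus\Hh)
\ \ge\ w(\Hh)\ =\ \frac{\rho(\Hh)}r\ \ge\ \frac{\rho(\Tt)}r .
\]
Thus $w(\Tt\setminus\Hh)=0$, and $x$ maximizes $w(\Tt)$ among unit vectors.

The latter fact makes $x$ positive. Indeed, if $x_y=0$, then $y\notin S$.
Raising $x_y$ to $\tau>0$ increases $w(\Tt)$ by at least $c\tau$, while
rescaling to a unit vector divides the result by $1+\tau^r$. For small $\tau$
this is a net gain, which is impossible.

It follows that $\Tt\setminus\Hh$ is empty. Since $\phi$ maps
$\Hh\setminus\Tt$ into it, $\Hh\setminus\Tt$ is empty too, and $\Hh=\Tt$.
\end{proof}

Theorem~\ref{thm:main} and the two estimates in Lemma~\ref{lem:construction}
give Corollary~\ref{cor:asymptotic}.

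\section{Concluding remarks}

The same argument proves Theorem~\ref{thm:main} for the $p$-spectral radius
of \cite{KLM,Nik}, for every fixed $p>1$ and with $n_0$ depending also on $p$.
Here unit vectors are defined by $\sum_vx_v^p=1$. Take
$\alpha=(q/(rs))^{1/p}$, $\beta=r^{-1/p}$, $\lambda=\binom sq\alpha^q\beta$ and
$N=z^p+\sum_{i\in S}x_i^p$. With $m^p=\frac1s\sum_{i\in S}x_i^p$, the
Maclaurin, power-mean and AM--GM inequalities give
\[
z\,w(\Ll)\le\binom sq z\,m^q\le\lambda N^{r/p},
\]
and again the value $\lambda$ is attained only for $\Ll=\binom Sq$, $z=\beta$
and $x_i=\alpha$. So Lemma~\ref{lem:amgm} holds with $\eta^p$ in place of
$\eta^r$. In Section~3, the exponents $1/r$ and $q/r$ become $1/p$ and
$1-1/p$, and sums of $r$th powers become sums of $p$th powers. In Section~4,
the factor $1+\tau^r$ becomes $(1+\tau^p)^{r/p}=1+o(\tau)$. Nothing else
changes.

We have not reproved the stability theorem of \cite{FLW}, which describes
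nearly extremal hypergraphs and is of independent interest; the exact result
does not need it. As in \cite{FLW}, no explicit value of $n_0$ is given.

The hypothesis $s\ge r$ is what allows Lemma~\ref{lem:cycle} to be applied to
$\binom Sq$. For $k\in\{2r-1,2r\}$ this family has a single member, and
Lemma~\ref{lem:good} is no longer available. The problem posed in \cite{FLW}
for these two values of $k$ is not addressed here.

\end{document}
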